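\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PR}{\mathbb{R}\{t\}}
\newcommand{\PC}{\mathbb{C}\{t\}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trop}{trop}

\keywords{$M$-concave function, jump system, half-plane property, tropicalization, Puiseux series, polar derivative}
\subjclass[2020]{90C27, 30C15, 05B35}

\begin{document}
\title{Discrete concavity from a single real zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Br\"and\'en proved that if a polynomial over the field of generalized Puiseux series has the half-plane property and a support of constant parity, then the valuations of its coefficients form an $M$-concave function. We give a short proof of this theorem from first principles. After one polar derivative is taken, the exchange axiom comes down to the fact that a real polynomial of odd degree has a real zero. The only result we assume is that the field is algebraically closed. We also deduce Br\"and\'en's companion theorem on $M^\natural$-concavity.
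\end{abstract}
\maketitle

\section{Introduction and Main Results}

The $M$-concave functions of discrete convex analysis \cite{MuBook,Mu06} are defined by an exchange axiom which extends the one for valuated matroids. Building on work on supports of polynomials with no zeros in a product of half-planes \cite{Br07,COSW}, Br\"and\'en \cite{Br10} showed that such polynomials over a valued field are a source of $M$-concave functions. The purpose of this note is to give a direct and elementary proof of his theorem in full generality.

For $\alpha\in\ZZ^n$ put $|\alpha|=|\alpha_1|+\cdots+|\alpha_n|$. Vectors are compared coordinatewise, and $e_1,\ldots,e_n$ is the standard basis. A vector $s=\pm e_j$ is a \emph{step from $\alpha$ to $\beta$} if $|\beta-\alpha-s|<|\beta-\alpha|$. A set $\JJ\subseteq\ZZ^n$ has \emph{constant parity} if the numbers $|\alpha|$, $\alpha\in\JJ$, are all even or all odd. We extend any $f:\JJ\to\RR$ by $-\infty$ outside $\JJ$, and call $f$ \emph{$M$-concave} if the following holds.
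\begin{itemize}
\item[(M):] For all $\alpha,\beta\in\JJ$ and every step $s$ from $\alpha$ to $\beta$, there is a step $s'$ from $\alpha+s$ to $\beta$ with
$$
f(\alpha)+f(\beta)\leq f(\alpha+s+s')+f(\beta-s-s').
$$
\end{itemize}
The inequality forces $\alpha+s+s'$ and $\beta-s-s'$ to lie in $\JJ$, so (M) includes the assertion that $\JJ$ is a jump system. If $s'=0$ is also allowed in (M), we get the definition of an \emph{$M^\natural$-concave} function. The nonempty domains of $M^\natural$-concave functions are exactly the sets of integer points of integral generalized polymatroids, see \cite{MuBook}.

Let $\PC$ be the field of \emph{generalized Puiseux series}, that is, of formal sums $x=\sum_{k\in\RR}x_kt^k$ with $x_k\in\CC$ for which $\{-k : x_k\neq0\}$ is well ordered. This field is algebraically closed \cite{Mac}. The \emph{valuation} $\nu(x)$ is the largest exponent occurring in $x$, and $\nu(0)=-\infty$. Thus $\nu(xy)=\nu(x)+\nu(y)$ and $\nu(x+y)\leq\max(\nu(x),\nu(y))$, and nonzero complex numbers have valuation $0$. The series with real coefficients form the subfield $\PR$, which is ordered by the sign of the leading coefficient. We call its elements \emph{real}. Note that a real series of negative valuation is smaller than $1$. Real parts, imaginary parts and conjugates are taken termwise, and $|x|^2=x\bar x$.

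For $\theta\in\RR$ let $H_\theta=\{z\in\PC : \Im(e^{i\theta}z)>0\}$. A polynomial $P=\sum_{\gamma\in\NN^n}a_\gamma\zz^\gamma$ in $\zz=(z_1,\ldots,z_n)$ is \emph{$H_\theta$-stable} if it has no zero in $H_\theta^n$, and has the \emph{half-plane property} if this is so for some $\theta$. Its \emph{tropicalization} is the function $\trop(P):\gamma\mapsto\nu(a_\gamma)$ on $\supp(P)=\{\gamma : a_\gamma\neq0\}$. The main theorem is the following.

\begin{theorem}[Br\"and\'en, {\cite[Theorem 4]{Br10}}]\label{Main1}
If $P\in\PC[\zz]$ has the half-plane property and its support has constant parity, then $\trop(P)$ is $M$-concave.
\end{theorem}

As in \cite{Br10}, a second theorem follows by homogenization.

\begin{theorem}[Br\"and\'en, {\cite[Theorem 5]{Br10}}]\label{Main2}
If $P\in\PR[\zz]$ is $H_0$-stable and has nonnegative coefficients, then $\trop(P)$ is $M^\natural$-concave. In particular $\supp(P)$ consists of the integer points of an integral generalized polymatroid.
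\end{theorem}

The proof of Theorem~\ref{Main1} in \cite{Br10} rests on five earlier results: the theorem that the support is a jump system \cite{Br07}, Murota's local criterion for $M$-concavity \cite{Mu06}, polarization (that is, the Grace--Walsh--Szeg\H{o} theorem), the same-phase theorem \cite{COSW}, and the characterization of real multiaffine stable polynomials by Rayleigh differences \cite{Br07}. The analytic ones are carried over to $\PC$ by Tarski's principle, and the proof ends with an estimate of a discriminant. In the homogeneous case there are later proofs by Br\"and\'en and Huh \cite[Theorem 3.20]{BH}, within the theory of Lorentzian polynomials, and by Rinc\'on, Vinzant and Yu \cite[Theorem 4.10]{RVY}, who pass to initial forms and use a polyhedral characterization of $M$-concavity. Chin \cite[Theorem 4.1]{Ch} combines initial forms with the support theorem of \cite{Br07} to treat multiaffine polynomials without the parity assumption, where only a conclusion weaker than (M) is true.

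The work closest to ours is that of Anari, Liu, Oveis Gharan, Vinzant and Vuong \cite{ALOVV}. They show that the coefficients of a homogeneous multiaffine stable polynomial of degree $k$ over $\RR$ satisfy the multiplicative form of (M) up to a factor $k^2$. By Tarski's principle this gives the homogeneous multiaffine case of Theorem~\ref{Main1}. The idea of reading an exchange inequality off the coefficients of a univariate Hurwitz stable polynomial of odd degree is theirs. To compare those coefficients they use Asner's theorem \cite{As} on the total nonnegativity of the Hurwitz matrix.

We add two observations. First, a polar derivative produces a suitable polynomial of odd degree from parity alone, whatever the degrees in the individual variables. Hence neither homogeneity nor polarization is needed. Second, the required comparison of coefficients follows at once from the existence of one real zero. The resulting proof verifies (M) directly for an arbitrary pair $\alpha,\beta$, and takes place inside $\PC$. It uses none of the five results above, nor Asner's theorem, nor Tarski's principle. The last of these enters only in the passage from Theorem~\ref{Main1} to Theorem~\ref{Main2}.

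To show the mechanism we consider the case to which Theorem~\ref{Main1} is reduced in \cite{Br10}. Suppose that
$$
P=1+\sum_{1\leq j<k\leq4}a_{jk}z_jz_k+a_{1234}z_1z_2z_3z_4
$$
has positive coefficients and is stable with respect to the right half-plane. For $x_2,x_3,x_4>0$ the cubic $r\mapsto P(1,rx_2,rx_3,rx_4)$ has zeros $-\rho_1,-\rho_2,-\rho_3$ with $\Re\rho_k\geq0$, and we may take $\rho_1$ to be real. Hence $(\sum\rho_k^{-1})(\sum\rho_k)\geq\rho_1^{-1}\rho_1=1$, which says that
$$
(a_{12}x_2+a_{13}x_3+a_{14}x_4)\left(\frac{a_{34}}{x_2}+\frac{a_{24}}{x_3}+\frac{a_{23}}{x_4}\right)\geq a_{1234}.
$$
The choice $x_j=1/a_{1j}$ gives $a_{1234}\leq3(a_{12}a_{34}+a_{13}a_{24}+a_{14}a_{23})$. Taking valuations we obtain (M) for $\alpha=(0,0,0,0)$ and $\beta=(1,1,1,1)$.

\section{Proofs of Theorem \ref{Main1} and Theorem \ref{Main2}}

Let $H=H_{\pi/2}=\{z\in\PC : \Re z>0\}$. From now on \emph{stable} means $H$-stable. We write $\partial_j=\partial/\partial z_j$ and $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}$.

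We need three operations that preserve stability. Over $\CC$ they are classical: (2) is Laguerre's theorem on polar derivatives and (3) is a form of the Gauss--Lucas theorem, see \cite{COSW,Ma}. We include a proof that is valid over $\PC$. Its last part is the d'Alembert--Argand argument.

\begin{lemma}\label{ops}
Let $P\in\PC[\zz]$ be stable and of degree at most $d$ in $z_j$. Then
\begin{enumerate}
\item $z_j^dP(z_1,\ldots,z_j^{-1},\ldots,z_n)$ is stable;
\item the polar derivative $dP+(1-z_j)\partial_jP$ is stable, provided that $d\geq1$;
\item $\partial_jP$ is stable or identically zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $H$ is closed under $z\mapsto z^{-1}$. For the other parts we may assume $d\geq1$. Let $g=\partial_jP/(dP)$ and fix $\zz\in H^n$. Factoring $P$ as a polynomial in its $j$th variable, we see that $g(\zz)$ is the mean of $d$ elements, each of which is $0$ or of the form $1/(z_j-\rho)$ with $\Re\rho\leq0$. Each such element $v$ satisfies $\Re v\geq\Re(z_j)|v|^2$. Since $|v|^2$ is a convex function of $v$,
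\begin{equation}\label{disk}
\Re g(\zz)\geq\Re(z_j)\,|g(\zz)|^2\quad\mbox{for all }\zz\in H^n.
\end{equation}
If the polar derivative vanished at $\zz\in H^n$, then $1/g(\zz)=z_j-1$, whereas \eqref{disk} gives $\Re(1/g(\zz))\geq\Re z_j$. This proves (2).

Suppose that $\partial_jP$ vanishes at $\zz\in H^n$ but not at some point $\zz+\yy$. Then $g(\zz+u\yy)=cu^kA(u)/B(u)$, where $c\neq0$, $k\geq1$, and $A,B$ are polynomials with constant term $1$. Choose $u\in\PC$ with $cu^k=-t^{-N}$, so that $\nu(u)\to-\infty$ as $N\to\infty$. For large $N$ we have $\zz+u\yy\in H^n$, and $g(\zz+u\yy)$ has leading term $-t^{-N}$. This contradicts \eqref{disk} and proves (3).
\end{proof}

The next lemma produces the step $s'$.

\begin{lemma}\label{odd}
Let $D=\sum_{0\leq\gamma\leq\mu}c_\gamma\zz^\gamma\in\PR[\zz]$ be stable, where $c_0c_\mu\neq0$ and $|\mu|$ is odd. Then there is an index $j$ with $\mu_j\geq1$ and
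$$
\nu(c_0)+\nu(c_\mu)\leq\nu(c_{e_j})+\nu(c_{\mu-e_j}).
$$
\end{lemma}

\begin{proof}
Discarding the variables that do not occur, we may assume that $\mu_j\geq1$ for all $j$. If the lemma fails, then there are $\lambda_1,\ldots,\lambda_n\in\RR$ with
\begin{equation}\label{scale}
\nu(c_{\mu-e_j}/c_\mu)<\lambda_j<-\nu(c_{e_j}/c_0)\quad\mbox{for all }j.
\end{equation}
Put $x_j=t^{\lambda_j}$. The polynomial $r\mapsto D(rx_1,\ldots,rx_n)$ is stable of degree $m=|\mu|$, and its constant term is nonzero. So its zeros $-\rho_1,\ldots,-\rho_m$ satisfy $\Re\rho_k\geq0$ and $\Re\rho_k^{-1}\geq0$. Its coefficients are real and $m$ is odd, so one of the zeros is real, say $\rho_1>0$. By Vieta's formulas, and by taking real parts,
$$
\sum_{j=1}^n\frac{c_{\mu-e_j}}{c_\mu x_j}=\sum_{k=1}^m\rho_k\geq\rho_1
\qquad\mbox{and}\qquad
\sum_{j=1}^n\frac{c_{e_j}x_j}{c_0}=\sum_{k=1}^m\frac1{\rho_k}\geq\frac1{\rho_1}.
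$$
Both left-hand sides have negative valuation by \eqref{scale}. Hence $\rho_1<1$ and $1/\rho_1<1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main1}]
Let $P=\sum_\gamma a_\gamma\zz^\gamma$, let $\alpha,\beta\in\supp(P)$, and let $s$ be a step from $\alpha$ to $\beta$. Multiplying the variables by a complex number of modulus one changes no valuations, so we may assume that $P$ is stable. The operation in Lemma~\ref{ops}(1) acts on exponents by the reflection $\gamma_j\mapsto d-\gamma_j$, which respects steps, constant parity and (M). We may therefore assume that $\alpha\leq\beta$ and, after renumbering the variables, that $s=e_1$. Put $\kappa=\beta-\alpha$. Then $|\kappa|$ is even and $\kappa_1\geq1$.

We first remove the terms that do not lie between $\alpha$ and $\beta$. Let $\delta_j$ be the degree of $P$ in $z_j$, write $I_\eta F=\zz^\eta F(z_1^{-1},\ldots,z_n^{-1})$, and set
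$$
Q=\partial^\alpha I_\beta\,\partial^{\delta-\beta}I_\delta P.
$$
Up to positive integer factors, the four operators act in turn by
$$
\zz^\gamma\mapsto\zz^{\delta-\gamma}\mapsto\zz^{\beta-\gamma}\mapsto\zz^\gamma\mapsto\zz^{\gamma-\alpha},
$$
except that the second gives $0$ unless $\gamma\leq\beta$, and the fourth gives $0$ unless $\gamma\geq\alpha$. Thus
$$
Q=\sum_{0\leq\gamma\leq\kappa}b_\gamma\zz^\gamma,\qquad\nu(b_\gamma)=\nu(a_{\alpha+\gamma}).
$$
In particular $b_0b_\kappa\neq0$, and $b_\gamma=0$ when $|\gamma|$ is odd. Being nonzero, $Q$ is stable by Lemma~\ref{ops}(1) and (3). Dividing $P$ by a constant does not affect (M), so we may assume $b_0=1$.

Next we note that $Q$ has real coefficients. Let $\xx\in\PR^n$ have positive entries. The polynomial $r\mapsto Q(r\xx)$ is stable and even, so its zeros are purely imaginary. It is therefore a product of factors $1+cr^2$ with $c$ real, and $Q(\xx)$ is real. Hence the polynomial $\sum_\gamma\Im(b_\gamma)\zz^\gamma$ vanishes at all points with positive entries, and so it is zero.

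Finally let $\mu=\kappa-e_1$, and consider the polar derivative
$$
D=\kappa_1Q+(1-z_1)\partial_1Q=\sum_{0\leq\gamma\leq\mu}c_\gamma\zz^\gamma,
\qquad c_\gamma=(\kappa_1-\gamma_1)b_\gamma+(\gamma_1+1)b_{\gamma+e_1},
$$
which is stable by Lemma~\ref{ops}(2). For $0\leq\gamma\leq\mu$ the coefficient $c_\gamma$ is a positive integer multiple of $b_\gamma$ if $|\gamma|$ is even, and of $b_{\gamma+e_1}$ if $|\gamma|$ is odd. Since $|\mu|$ is odd, Lemma~\ref{odd} applies to $D$. It gives an index $j$ with $\mu_j\geq1$ and
$$
\nu(b_0)+\nu(b_\kappa)\leq\nu(b_{e_1+e_j})+\nu(b_{\kappa-e_1-e_j}).
$$
As $\mu=\beta-(\alpha+s)$, the vector $s'=e_j$ is a step from $\alpha+s$ to $\beta$, and the inequality reads $\nu(a_\alpha)+\nu(a_\beta)\leq\nu(a_{\alpha+s+s'})+\nu(a_{\beta-s-s'})$. This is (M).
\end{proof}

For Theorem~\ref{Main2} we need the homogenization lemma of Borcea, Br\"and\'en and Liggett \cite[Theorem 4.5]{BBL}. For completeness we prove it by a continuity argument of the kind used by G{\aa}rding \cite{Ga}. Two standard facts are used. \emph{Hurwitz' theorem} says that a locally uniform limit of zero-free holomorphic functions on a connected open subset of $\CC^n$ is zero-free or identically zero. \emph{Tarski's principle} \cite[Chapter 5]{BCR} says that a first-order sentence about ordered fields which holds in $\RR$ holds in every real closed field, and hence in $\PR$.

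\begin{lemma}[Borcea--Br\"and\'en--Liggett]\label{hom}
Let $P\in\PR[\zz]$ be $H_0$-stable of degree $d$, with nonnegative coefficients. Then $\tilde P(\zz,w)=w^dP(\zz/w)$ is $H_0$-stable.
\end{lemma}

\begin{proof}
For fixed $n$ and $d$ this is a first-order sentence, so we may work over $\RR$, with $H_0$ the upper half-plane of $\CC$. Write $P=P_k+\cdots+P_d$ as a sum of homogeneous parts, with $P_k\neq0$. The parts $P_k$ and $P_d$ are the limits of $\lambda^{-k}P(\lambda\zz)$ and $\lambda^{-d}P(\lambda\zz)$ as $\lambda\to0^+$ and $\lambda\to+\infty$, respectively, so they are $H_0$-stable by Hurwitz' theorem. Hence for every $\zz\in H_0^n$ the polynomial $q_\zz(r)=r^{-k}P(r\zz)$ has degree $d-k$, and $q_\zz(0)\neq0$. It has no other real zero either, because $P$ has no zeros in $H_0^n$ or, by conjugation, in $(-H_0)^n$.

The zeros of $u\mapsto P(u,\ldots,u)$ are real and nonpositive, so for $\zz=(i,\ldots,i)$ all zeros of $q_\zz$ lie in $H_0$. The zeros vary continuously with $\zz$ and are never real, so the same holds throughout the connected set $H_0^n$. If $w\in H_0$, then $1/w\notin H_0$, and thus $P(\zz/w)\neq0$.
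\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
By Lemma~\ref{hom} and Theorem~\ref{Main1}, $\trop(\tilde P)$ is $M$-concave. Its domain consists of the points $\tilde\gamma=(\gamma,d-|\gamma|)$ with $\gamma\in\supp(P)$, and its value at $\tilde\gamma$ is $\trop(P)(\gamma)$. Let $\alpha,\beta\in\supp(P)$ and let $s$ be a step from $\alpha$ to $\beta$. Apply (M) to the step $(s,0)$ from $\tilde\alpha$ to $\tilde\beta$, and delete the last coordinate of the second step so obtained. The resulting vector $s'$ is either $0$ or a step from $\alpha+s$ to $\beta$, and it satisfies the inequality in (M) for $f=\trop(P)$. Hence $\trop(P)$ is $M^\natural$-concave.
\end{proof}

\end{document}
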